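\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\DeclareMathOperator{\Id}{Id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Cartesian powers of infinite Chacon: a short proof]
{Invariant measures for Cartesian powers of the infinite Chacon
transformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Roy and de la Rue proved that every boundedly finite ergodic
invariant measure for a Cartesian power of the infinite Chacon transformation
is a product of diagonal measures. We give a short and self-contained proof of
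this theorem, which uses no ergodic theorem and no generic point. The main step
is an inequality, valid for all boundedly finite invariant measures, which
comes from a covering argument.

An appendix contains an elementary proof of the criterion which these authors
use to split an invariant measure into a direct product.
\end{abstract}

\maketitle

\section{The infinite Chacon transformation}

\subsection{Introduction}
Chacon's transformation is the standard example of a probability preserving
system with minimal self-joinings, a property established by del Junco, Rahe
and Swanson~\cite{DJRS}. By adding many spacers to its construction, Adams,
Friedman and Silva~\cite{AFS} obtained a rank-one transformation $T$ which
preserves an infinite measure and has ergodic Cartesian powers. The counterpart
of minimal self-joinings for $T$ is due to Janvresse, Roy and de la
Rue~\cite[Theorem~2.3]{JRR}: the boundedly finite ergodic invariant measures of
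$T^{\times d}$ are products of \emph{diagonal measures}. From this they deduce
that $T$ commutes only with its powers and has no nontrivial factor.

Their proof follows a point which is typical for Hopf's ratio ergodic theorem,
and analyses the successive passages of its orbit through the towers. It shows
that the measure is either diagonal, or nonsingular for a map $S$ which applies
$T$ to some of the coordinates only. In the second case the measure splits, by
a product theorem whose proof calls on a theorem of Maharam~\cite{Maharam} and
a lemma of Rudolph and Silva~\cite{RS}. Dissipative measures are treated by a
separate argument. Danilenko~\cite[Theorem~5.2]{Danilenko} gave a shorter and
more algebraic proof, for a symmetric version of $T$ on a locally compact
Cantor space, in a framework which also features generic points obtained from
Hopf's theorem. Typical points and the product theorem are used again
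in~\cite{JRR2} for a related transformation.

We prove the full statement (Theorem~\ref{thm:main}) without these tools. To
each map $S$ as above we attach an explicit set $E$, and we show in
Lemma~\ref{lemma:covering} that every boundedly finite invariant measure
$\sigma$ satisfies
\[
  \sigma(A\cap E)\le\sigma(SA)+\sigma(S^{-1}A)
  \qquad\text{for all Borel sets }A.
\]
Thus $E$ is negligible when $S_*\sigma$ is singular with respect to $\sigma$.
If this happens for every $S$, a comparison of seven integers
(Lemma~\ref{lemma:descent}) shows that $\sigma$ is diagonal, whether it is
conservative or not. Otherwise $\sigma$ splits, by the product theorem, which
we derive in Appendix~\ref{sec:product} from a geometric series. The only
general results we need are the Radon--Nikodym theorem, the outer regularity of
measures and the recurrence theorem.

The induction on $d$, the maps $S$, the way they act on boxes and the statement
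of the product theorem are taken from~\cite{JRR}. The idea of drawing an extra
invariance from the middle spacer goes back to~\cite{DJRS}.
Lemma~\ref{lemma:descent} is close to the distinction between the central and
corner cases in~\cite[Section~3]{JRR}, and to the separation condition
in~\cite[Theorem~3.2]{Danilenko}. The proof of Lemma~\ref{lemma:covering}
amounts to exchanging two symbols at the first place where one of them occurs.
This is a familiar device for cocycles over odometers, a setting in which
locally finite invariant measures are also classified by means of commuting
maps (see~\cite{ANSS}).

\subsection{Construction of the transformation}
Tower~$0$ is the interval $[0,1)$, and its height is $h_0:=1$. To build
tower~$n+1$, divide tower~$n$ into three subcolumns of the same width. Put one
spacer on the second subcolumn and $3h_n+1$ spacers on the third, each spacer
being the leftmost unused interval of $\RR_+$ of length $3^{-n-1}$. Then put
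the second subcolumn on the first, and the third on the second. The new height
is $h_{n+1}=6h_n+2$. The levels of tower~$n$ are, in some order, the intervals
$[j3^{-n},(j+1)3^{-n})$ for $0\le j<h_n$, and $T$ translates each of them but
the highest onto the next one.

For $u$ in tower~$n$, let $\ell_n(u)\in\{0,\dots,h_n-1\}$ be the number of its
level, and let $t_n(u)\in\{1,2,3\}$ be the number of its subcolumn. The
construction is summed up by
\begin{equation}\label{eq:levels}
  \ell_{n+1}(u)=\ell_n(u)+a_n\bigl(t_n(u)\bigr),\qquad
  a_n(1):=0,\quad a_n(2):=h_n,\quad a_n(3):=2h_n+1.
\end{equation}
For $n\ge1$, let $C_n$ be the union of the $h_n/2$ lowest levels of tower~$n$.
By~\eqref{eq:levels}, tower~$n$ lies in $C_{n+1}$. Hence
$C_n\cup TC_n\subset C_{n+1}$, and every bounded set is contained in
some~$C_n$.

The map $T$ is a Borel bijection from $\RR_+$ onto $\RR_+\setminus\{0\}$. For
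$k\ge0$, the set $\{x\in\RR_+^d:x_i=T^k0\}$ has empty preimage under
$(T^{\times d})^{k+1}$, so it is negligible for every $T^{\times d}$-invariant
measure. We therefore lose nothing by working on
$X:=\RR_+\setminus\{T^k0:k\ge0\}$, where $T$ is a Borel automorphism. All
levels are henceforth intersected with $X$. A finite piece of orbit lies in
$C_N$ for large $N$, so that for $u\in X$ and $k\in\ZZ$,
\begin{equation}\label{eq:orbit}
  \ell_N(T^ku)=\ell_N(u)+k\qquad\text{for all large enough }N.
\end{equation}
In particular, $T$ has no periodic point.

\section{Ergodic invariant measures for the Cartesian powers}

Fix $d\ge1$ and write $R:=T^{\times d}$. For $x=(x_1,\dots,x_d)\in C_n^d$, set
$t_n(x):=(t_n(x_1),\dots,t_n(x_d))$. All sets and measures are Borel.

\begin{definition}
A measure on $X^d$ is \emph{boundedly finite} if it is finite on bounded sets,
that is, on every $C_n^d$.
\end{definition}

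\subsection{Products of diagonal measures}
An \emph{$n$-box} is a product of $d$ levels of $C_n$. If $m>n$, an $m$-box
which meets an $n$-box is contained in it. An \emph{$n$-diagonal} is the union
of a maximal chain $B,RB,\dots,R^kB$ of $n$-boxes. The $n$-diagonals form a
finite partition of $C_n^d$, and two points $x,y\in C_n^d$ lie in the same one
if and only if $\ell_n(y_i)-\ell_n(x_i)$ does not depend on~$i$.

\begin{definition}
An $R$-invariant boundedly finite measure $\sigma$ on $X^d$ is \emph{diagonal}
if, for every large enough $n$, some $n$-diagonal $D$ satisfies
$\sigma(C_n^d\setminus D)=0$.
\end{definition}

\begin{theo}[Janvresse, Roy and de la Rue]\label{thm:main}
Let $\sigma$ be a nonzero boundedly finite measure on $X^d$, invariant and
ergodic for $R$. Then $\{1,\dots,d\}$ can be partitioned into sets
$I_1,\dots,I_r$ in such a way that
$\sigma=\sigma^{I_1}\otimes\dots\otimes\sigma^{I_r}$, each $\sigma^{I_j}$ being
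a diagonal measure on $X^{I_j}$.

When $(X^d,\sigma,R)$ is totally dissipative, $\sigma$ is itself diagonal and
is carried by one orbit.
\end{theo}

In what follows, $G$ always denotes a subset of $\{1,\dots,d\}$ such that both
$G$ and its complement $G^c$ are nonempty. The \emph{twisting map}
$S_G:X^d\to X^d$ (the name comes from~\cite{JRR2}) applies $T$ to the
coordinates in $G$ and leaves the others unchanged. It commutes with $R$. The
proof of the theorem has two cases, according to whether or not all the
measures $(S_G)_*\sigma$ are singular with respect to~$\sigma$.

\subsection{Three lemmas}
Let $\one:=(1,\dots,1)$, and let $\tau_G$ be the $d$-tuple equal to $2$ on $G$
and to $1$ on $G^c$.

\begin{definition}
A point $x\in C_n^d$ is \emph{$G$-twisted at step $n$} if $t_n(x)$ is $\tau_G$
or $\tau_G+\one$. It is \emph{twisted at step $n$} if this holds for some $G$,
that is, if the set $\{t_n(x_i):1\le i\le d\}$ is $\{1,2\}$ or $\{2,3\}$. We
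denote by $E_G$ the set of points which are $G$-twisted at infinitely many
steps.
\end{definition}

\begin{lemma}\label{lemma:covering}
Let $\sigma$ be an $R$-invariant boundedly finite measure. For every $G$ and
every $A\subset X^d$,
\[
  \sigma(A\cap E_G)\le\sigma(S_GA)+\sigma(S_G^{-1}A).
\]
\end{lemma}

\begin{proof}
Write $S:=S_G$ and $\tau:=\tau_G$, and let $\nu(A)$ be the right-hand side. We
have $\sigma(S^{-1}A)=\sigma(RS^{-1}A)=\sigma(S_{G^c}A)$, and twisting maps
send $C_n^d$ into $C_{n+1}^d$. So the measure $\nu$ is boundedly finite, hence
outer regular, and it suffices to consider an open set~$A$.

For an $n$-box $B$, consider the two $(n+1)$-boxes
\[
  B^-:=\{x\in B:t_n(x)=\tau\},\qquad B^+:=\{x\in B:t_n(x)=\tau+\one\},
\]
and their union $B^*$. By~\eqref{eq:levels}, going from the first subcolumn to
the second takes $h_n$ steps, and going from the second to the third takes
$h_n+1$ steps. Therefore $B^+=R^{h_n}SB^-$, and the invariance of $\sigma$
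gives
\begin{equation}\label{eq:pair}
  \sigma(B^*)=\sigma(B^+)+\sigma(B^-)
  =\sigma(SB^-)+\sigma(S^{-1}B^+)\le\nu(B^*).
\end{equation}

Two sets of the form $B^*$ are either disjoint or nested. Indeed, distinct
$n$-boxes are disjoint, and for $m>n$ an $m$-box which meets $B^*$ is contained
in $B^-$ or in $B^+$. Now go through the $n$-boxes $B$ for $n=1,2,\dots$, and
select $B^*$ whenever it is contained in $A$ but not in a previously selected
set. The selected sets are pairwise disjoint. They cover $A\cap E_G$, because
$A$ is open and every point of $E_G$ belongs to sets $B^*$ of arbitrarily small
diameter. Summing~\eqref{eq:pair} over the selected sets yields
$\sigma(A\cap E_G)\le\nu(A)$.
\end{proof}

\begin{lemma}\label{lemma:descent}
Suppose that $x,y\in C_n^d$ lie in the same $(n+1)$-diagonal, and that $x$ is
not twisted at step $n$. Then $x$ and $y$ lie in the same $n$-diagonal.
\end{lemma}

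\begin{proof}
Put $h:=h_n$ and $e_i:=a_n(t_n(y_i))-a_n(t_n(x_i))$. By~\eqref{eq:levels} and
the hypothesis, $\ell_n(y_i)-\ell_n(x_i)+e_i$ does not depend on $i$, so we
have to show that the $e_i$ are all equal. Since
$|\ell_n(y_i)-\ell_n(x_i)|<h/2$, any two of them differ by less than $h$. Their
possible values are
\[
  -2h-1,\quad -h-1,\quad -h,\quad 0,\quad h,\quad h+1,\quad 2h+1.
\]
If they are not all equal, they must therefore form the set $\{h,h+1\}$ or the
set $\{-h,-h-1\}$. The values $e_i=h,\ h+1,\ -h,\ -h-1$ force
$t_n(x_i)=1,\ 2,\ 2,\ 3$ respectively, so $x$ would be twisted at step~$n$.
\end{proof}

The last lemma recalls two classical facts. A measure is \emph{conservative}
if all wandering sets are negligible.

\begin{lemma}\label{lemma:classical}
Let $\sigma$ and $\sigma'$ be nonzero $\sigma$-finite measures, invariant and
ergodic for the same automorphism of a standard Borel space.
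\begin{itemize}
  \item[(a)] They are either proportional or mutually singular.
  \item[(b)] If $\sigma$ is not conservative, it is carried by one orbit.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The density of $\sigma$ with respect to $\sigma+\sigma'$ is invariant, so
it is constant $\sigma$-almost everywhere and constant $\sigma'$-almost
everywhere. The measures are proportional if the two constants agree, and
mutually singular otherwise.

(b) Let $W$ be a wandering set of positive measure. Two disjoint subsets of $W$
generate disjoint invariant sets, so one of them is negligible. Thus $W$ is an
atom, and it contains a point of positive mass. The orbit of this point has
full measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, singular case}
\label{sec:singular}
Assume that $(S_G)_*\sigma$ and $\sigma$ are mutually singular for every $G$.
(There is nothing to assume when $d=1$.) We show that $\sigma$ is diagonal.

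Given $G$, choose a set $A_0$ of full measure with $\sigma(S_G^{-1}A_0)=0$.
Then $A:=A_0\setminus S_G^{-1}A_0$ has full measure, while $S_G^{-1}A$ and
$S_GA=S_GA_0\setminus A_0$ are negligible. Lemma~\ref{lemma:covering} gives
$\sigma(E_G)=0$. As there are finitely many sets $G$, almost every point is
twisted at finitely many steps only. Hence, for some $n_0$, the set
\[
  F:=\{x\in C_{n_0}^d:\ x\text{ is not twisted at any step }m\ge n_0\}
\]
has positive measure.

Let $n\ge n_0$, and choose an $n$-diagonal $D$ with $\sigma(F\cap D)>0$. By
ergodicity, almost every $y\in C_n^d$ is of the form $R^kx$ with
$x\in F\cap D$ and $k\in\ZZ$. By~\eqref{eq:orbit}, $x$ and $y$ lie in the same
$N$-diagonal for some $N>n$. Applying Lemma~\ref{lemma:descent} at the steps
$N-1,N-2,\dots,n$, we find that $y\in D$. So $\sigma(C_n^d\setminus D)=0$, and
$\sigma$ is diagonal.

\subsection{Proof of Theorem~\ref{thm:main}, remaining case}
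Observe first that a measure which is not conservative falls under the singular
case. Indeed, by Lemma~\ref{lemma:classical}(b) it is carried by the orbit of
some point $x$, and its image by $S_G$ is carried by the orbit of $S_Gx$. These
orbits are distinct: since $T$ has no periodic point, $S_Gx=R^kx$ would give
$k=1$ on a coordinate in $G$, and $k=0$ on a coordinate in $G^c$. This proves
the second assertion of the theorem.

We prove the first one by induction on $d$. By Section~\ref{sec:singular},
which covers $d=1$, we may assume that $(S_G)_*\sigma$ and $\sigma$ are not
mutually singular for some $G$. As we have just seen, $\sigma$ is then
conservative. Apply Theorem~\ref{thm:product} to $X^d=X^G\times X^{G^c}$,
taking for $Y_0\times Z_0$ a set $C_n^d$ of positive measure. We get
$\sigma=\lambda\otimes\rho$, where $\lambda$ and $\rho$ are invariant and
ergodic for the Cartesian powers of $T$ on $X^G$ and $X^{G^c}$. They are
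nonzero and boundedly finite, because
$0<\lambda(C_m^G)\,\rho(C_m^{G^c})=\sigma(C_m^d)<\infty$ for all $m\ge n$. By
the induction hypothesis both are products of diagonal measures, hence so
is~$\sigma$.\qed

\appendix

\section{The product theorem}\label{sec:product}

The following result is essentially \cite[Theorem~A.1]{JRR}. Our proof uses
Lemma~\ref{lemma:classical}(a) and the recurrence theorem
\cite[Section~1.1]{Aaronson}: in a conservative system, almost every point of a
given set returns to this set at infinitely many positive times.

\begin{theo}\label{thm:product}
Let $U$ and $V$ be automorphisms of standard Borel spaces $Y$ and $Z$. Let
$\sigma$ be a $\sigma$-finite measure on $Y\times Z$ such that
\begin{itemize}
  \item $\sigma$ is invariant, conservative and ergodic for $U\times V$;
  \item some rectangle $Y_0\times Z_0$ has finite positive measure;
  \item $(U\times\Id)_*\sigma$ and $\sigma$ are not mutually singular.
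\end{itemize}
Then $\sigma=\lambda\otimes\rho$, where $\lambda$ and $\rho$ are
$\sigma$-finite measures which are invariant, conservative and ergodic for $U$
and $V$ respectively.
\end{theo}

\begin{proof}
Write $R:=U\times V$, $S:=U\times\Id$ and $K:=Y_0\times Z_0$. Since $S$ commutes
with $R$, the measure $S_*\sigma$ is invariant and ergodic for $R$. By
Lemma~\ref{lemma:classical}(a), $S_*\sigma=c\,\sigma$ for some $c>0$. For
$k\ge1$ we have
\[
  K\cap R^{-k}K=(U^{-k}Y_0\times Z_0)\cap(Y_0\times V^{-k}Z_0)
  =S^{-k}K\cap R^{-k}S^kK,
\]
whence
\[
  \sigma(K\cap R^{-k}K)\le\min(c^k,c^{-k})\,\sigma(K).
\]
By recurrence, the sum over $k$ of the left-hand side is infinite. So $c=1$,
and $\sigma$ is invariant under both $U\times\Id$ and $\Id\times V$.

For $A\subset Y$ with $\sigma(A\times Z_0)<\infty$, define a $V$-invariant
measure on $Z$ by $\rho_A(A'):=\sigma(A\times A')$. If $Z'\subset Z$ is
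$V$-invariant, then $Y\times Z'$ is $R$-invariant, so this set or its
complement is $\sigma$-negligible. It follows that $\rho_A$ is ergodic, and
that it is carried by $\bigcup_{k\in\ZZ}V^kZ_0$, hence $\sigma$-finite. Both
$\rho_A$ and $\rho:=\rho_{Y_0}$ are bounded above by $\rho_{A\cup Y_0}$. By
Lemma~\ref{lemma:classical}(a), $\rho_A$ is therefore a multiple of $\rho$,
possibly zero. Evaluating at $Z_0$ gives the factor: for all $A'\subset Z$,
\[
  \sigma(A\times A')=\lambda(A)\,\rho(A'),\qquad\text{where }
  \lambda(A):=\frac{\sigma(A\times Z_0)}{\sigma(K)}.
\]
The last formula defines a measure $\lambda$ on $Y$ which is $U$-invariant,
ergodic and $\sigma$-finite, for the same reasons as $\rho$. Since the above
identity holds whenever $\lambda(A)<\infty$, we get
$\sigma=\lambda\otimes\rho$. Finally, if $W$ is wandering for $U$, then
$W\times Z_0$ is wandering for $R$, so $\lambda(W)=0$. Thus $\lambda$ is
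conservative, and likewise~$\rho$.
\end{proof}

\end{document}
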